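\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On fail points of nearly ball domains]{On fail points of nearly ball domains:\\ a proof by Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Yao located the maximum of the gradient of the torsion function on domains close to a ball in $\R^n$. Their theorem rests on the smooth dependence of the boundary gradient on the domain, which is usually obtained by transplanting the equation to the ball and combining elliptic estimates of every order with the implicit function theorem in Banach spaces. We give a proof by Green's formula and a geometric series. Testing the equation against the Poisson kernel of a tangent unit ball writes the boundary gradient as a smooth function plus a small weighted average of its own reflections, and smoothness follows by iteration. Testing against a fixed harmonic function then gives the first order term.
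\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivations}
The torsion function of a smooth bounded domain $\Omega\subset\R^n$, $n\ge2$, is the solution $u$ of
\begin{equation}\label{torsion}
\begin{cases}
-\Delta u=1 &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega.
\end{cases}
\end{equation}
When $\Omega$ is the cross-section of a twisted bar, $|\nabla u|$ measures the stress. Its maximum points lie on the boundary and are known as \emph{fail points}.

For planar convex domains with two axes of symmetry, Saint-Venant \cite{SV} expected failure at the boundary points nearest to the center. Kawohl \cite{K} confirmed this when the curvature is monotone in a quadrant, but Sweers \cite{S} and Ramaswamy \cite{R} found counterexamples in general. The following weaker statement survived those examples; see \cite{LY} for its history.

\begin{conjecture}\label{conj}
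If a planar convex domain is symmetric about both coordinate axes, then each fail point minimizes, over the boundary, either the distance to the origin or the curvature.
\end{conjecture}

Li and Yao \cite{LY} disproved it by studying the domains
\begin{equation}\label{domain}
\Omega_t=\{r\sigma:\ \sigma\in\Sn,\ 0\le r<1+t\zeta(\sigma)\},\qquad \zeta\in C^\infty(\Sn),\quad |t|\ll1 .
\end{equation}
Write $u(t)$ for the torsion function of $\Omega_t$ and $T\zeta$ for the harmonic extension of $\zeta$ to the unit ball $B_1$, and put
\begin{equation}\label{EF}
E(\sigma,t)=|\nabla u(t)|^2\big((1+t\zeta(\sigma))\sigma\big),\qquad
\F=\zeta-\partial_rT\zeta\quad\text{on }\Sn .
\end{equation}
They showed that $E$ is smooth in $(\sigma,t)$ and that
\begin{equation}\label{expansion}
E(\sigma,t)=\frac1{n^2}+\frac{2}{n^2}\,\F(\sigma)\,t+O(t^2).
\end{equation}
Their main theorem \cite[Theorem 3.1]{LY} says that a unique non-degenerate maximum point of $\F$ continues to a smooth curve of unique non-degenerate maximum points of $E(\cdot,t)$. They also treat rectangles, by an independent argument which we do not revisit. Later results on fail points can be found in \cite{LXYY,BBN}.

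The operator $\zeta\mapsto\F$ was already familiar from Serrin's problem, see \cite{FM,GO}, and Hadamard's shape derivative produces it quickly once $E$ is known to be smooth. The substance of the theorem is therefore the smoothness of $E$. The standard route, taken in \cite{LY} and described in \cite[Chapter 5]{HP}, pulls \eqref{torsion} back to an equation with variable coefficients on $B_1$. One then applies the implicit function theorem in H\"older or Sobolev spaces of arbitrarily high order, which requires the elliptic estimates up to the boundary in each of them. Stronger results on analytic dependence are proved in \cite{LR} for layer potentials in Schauder spaces, and in \cite{BJL} for the Dirichlet--Neumann operator in Sobolev spaces.

\subsection{Our Results}
We prove the smoothness of $E$, formula \eqref{expansion} and the theorem of Li and Yao (Theorem \ref{location} below) for all $n\ge2$ and all smooth $\zeta$. The proof uses no transformed equation, no a priori estimate and no calculus in Banach spaces.

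The idea is that the boundary gradient $q=\sqrt E$ satisfies an exact relation
\begin{equation}\label{key}
q(\sigma,t)=g(\sigma,t)+\frac1{|\Sn|}\int_{\Sn}a(\sigma,\omega,t)\,q(R_\omega\sigma,t)\,d\omega,
\qquad R_\omega\sigma=\sigma-2(\sigma\cdot\omega)\omega,
\end{equation}
where $g$ and $a$ are explicit smooth functions and $a=0$ at $t=0$. Since the reflections $R_\omega$ are isometries, the series obtained by iterating \eqref{key} can be differentiated term by term any number of times.

We quote only the classical fact which gives a meaning to \eqref{EF}: \emph{on a fixed smooth bounded domain, the solution of the Dirichlet problem for Poisson's equation with smooth data is $C^1$ up to the boundary} (see \cite[Theorem 6.14]{GT}). We assume no higher boundary regularity, and no continuity or uniform bound in $t$.

The ingredients have classical sources. Boundary integral equations, and the use of the direction of a chord as the variable of integration, go back to C.~Neumann's method of the arithmetic mean; for integral equations in torsion see \cite{JP}. Working with a kernel that vanishes on the round sphere is in the spirit of Kerzman and Stein \cite{KS}. The two-point function $k$ below is the one behind Andrews' non-collapsing argument \cite{A}, and identity \eqref{dual} is the one used by Payne and Schaefer \cite{PS}. What we contribute is the relation \eqref{key} and the proof of smoothness it gives. The finite-dimensional step in Section 3 and the two examples in Section 4 are those of \cite{LY}.

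\section{Boundary gradient of the torsion function near a ball}

Let $\nu$ be the outer unit normal and $q=-\partial_\nu u=|\nabla u|$ on $\partial\Omega$. For $x\in\partial\Omega$ and $y\ne x$ put
\[
k=k(x,y)=\frac{2\,\nu(x)\cdot(x-y)}{|x-y|^2}.
\]
This is the curvature of the sphere through $y$ which is tangent to $\partial\Omega$ at $x$. It is bounded for $y\in\partial\Omega$, and there it equals $1$ if $\Omega=B_1$.

\begin{lemma}\label{green}
For every smooth bounded domain $\Omega$ and every $x\in\partial\Omega$,
\begin{equation}\label{exact}
q(x)=\frac1{|\Sn|}\int_{\partial\Omega}\Big[(1-k)\,q(y)+\big(k-\tfrac12\big)(y-x)\cdot\nu(y)\Big]\frac{dS(y)}{|x-y|^{n-2}} .
\end{equation}
\end{lemma}

\begin{proof}
Take $x$ as the origin, and write $r=|y|$ and $c=-\nu(x)\cdot y/r$. The function
\[
P(y)=(k-1)\,r^{2-n}=2c\,r^{1-n}-r^{2-n}
\]
is harmonic for $y\neq0$; it is a multiple of the Poisson kernel of the unit ball tangent at $x$. Green's formula gives
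\[
\int_{\Omega\setminus B_\varepsilon}P\,dy=\int_{\partial\Omega\setminus B_\varepsilon}Pq\,dS
+\int_{\Omega\cap\partial B_\varepsilon}(P\,\partial_ru-u\,\partial_rP)\,dS .
\]
Since $u\in C^1(\overline\Omega)$, we have $u=q(x)cr+o(r)$ and $\partial_ru=q(x)c+o(1)$, so the last integrand is $(2nc^2q(x)+o(1))\,\varepsilon^{1-n}$. The integral of $c^2$ over the unit hemisphere $\{c>0\}$ is $|\Sn|/(2n)$. Letting $\varepsilon\to0$, we get
\[
|\Sn|\,q(x)=\int_\Omega P\,dy-\int_{\partial\Omega}Pq\,dS .
\]
Finally, $k$ is homogeneous of degree $-1$ in $y$, so $P$ is the divergence of $(k-\frac12)\,r^{2-n}y$. The flux of this field through $\Omega\cap\partial B_\varepsilon$ is $O(\varepsilon)$, and the divergence theorem yields \eqref{exact}.
\end{proof}

Now let $\Omega=\Omega_t$. Extend $\zeta$ smoothly to $\R^n$ and set $X(z)=(1+t\zeta(z))z$. On $\Sn$ this map parametrizes $\partial\Omega_t$, with area element $J\,d\sigma$, where
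\begin{equation}\label{J}
J=(1+t\zeta)^{n-2}\sqrt{(1+t\zeta)^2+t^2|\nabla_{\Sn}\zeta|^2}=1+(n-1)t\zeta+O(t^2).
\end{equation}
We write $q(\sigma,t)$ for the value of $q$ at $X(\sigma)$, so that $E=q^2$.

\begin{lemma}\label{smooth}
There is $t_1>0$ such that $q\in C^\infty(\Sn\times(-t_1,t_1))$. Moreover $q(\cdot,0)=1/n$ and $\partial_tq(\cdot,0)=\F/n$. In particular, $E$ is smooth and \eqref{expansion} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{key}.} In \eqref{exact} put $x=X(\sigma)$ and $y=X(\tau)$, and describe $\tau$ by the direction $\omega\in\Sn$ of the chord joining it to $\sigma$:
\[
\tau=R_\omega\sigma=\sigma-s\omega,\qquad s=2\,\sigma\cdot\omega .
\]
Seen from $\sigma$, the element $d\tau$ subtends the solid angle $d\omega=|\tau\cdot\omega|\,|s|^{1-n}d\tau=\frac12|s|^{2-n}d\tau$, and each $\tau\ne\sigma$ comes from two directions $\pm\omega$. Hence, for bounded measurable $f$,
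\begin{equation}\label{chord}
\int_{\Sn}f(\tau)\,\frac{d\tau}{|\sigma-\tau|^{n-2}}=\int_{\Sn}f(R_\omega\sigma)\,d\omega .
\end{equation}

The same substitution makes $k$ smooth. Indeed,
\[
x-y=sM,\qquad M=\int_0^1DX(\sigma-\lambda s\omega)\,\omega\,d\lambda .
\]
The vector $M$ is smooth in $(\sigma,\omega,t)$ and equals $\omega$ at $t=0$, so it is nonzero for small $|t|$. Where $s=0$, the vector $M=DX(\sigma)\omega$ is tangent to $\partial\Omega_t$ at $x$, and thus $\nu(x)\cdot M=0$. Since $ds\ne0$ there, we may take $s$ as a local coordinate, and Taylor's formula shows that $\nu(x)\cdot M=sN$ with $N$ smooth. Therefore $k=2N/|M|^2$ is smooth in $(\sigma,\omega,t)$, and $k=1$ at $t=0$.

By \eqref{chord}, formula \eqref{exact} is now \eqref{key}, with the smooth functions
\[
a=(1-k)\frac{J(\tau)}{|M|^{n-2}},\qquad
g=\frac1{|\Sn|}\int_{\Sn}\big(k-\tfrac12\big)(y-x)\cdot\nu(y)\,\frac{J(\tau)}{|M|^{n-2}}\,d\omega .
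\]

\emph{Step 2: iteration.} As $a=0$ at $t=0$, we can fix a small $t_1>0$ such that $|a|\le\frac12$ for $|t|\le t_1$. For each such $t$ the function $q(\cdot,t)$ is bounded, so iterating \eqref{key} gives $q=\sum_{j\ge0}g_j$, where $g_j(\sigma,t)$ is the average over $\omega_1,\dots,\omega_j\in\Sn$ of
\begin{equation}\label{product}
a(\sigma_0,\omega_1,t)\cdots a(\sigma_{j-1},\omega_j,t)\,g(\sigma_j,t),
\qquad \sigma_0=\sigma,\quad \sigma_i=R_{\omega_i}\sigma_{i-1}.
\end{equation}
For fixed $\omega_1,\dots,\omega_j$, each map $\sigma\mapsto\sigma_i$ is an orthogonal transformation independent of $t$. Hence the $C^m$ norm in $(\sigma,t)$ of each factor is bounded independently of $i$, $j$ and the $\omega$'s. A derivative of order $m$ of \eqref{product} is a sum of $(j+1)^m$ products, in each of which at most $m$ factors are differentiated. Consequently
\[
\|g_j\|_{C^m(\Sn\times[-t_1,t_1])}\le C_m\,(j+1)^m\,2^{-j}.
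\]
The series converges in $C^m$ for every $m$, and so $q$ is smooth.

\emph{Step 3: the first order term.} The torsion function of $B_1$ is $(1-|z|^2)/(2n)$, so $q(\cdot,0)=1/n$. If $h$ is harmonic near $\overline{B_1}$ and $|t|$ is small, Green's formula gives
\begin{equation}\label{dual}
\int_{\Sn}(h\circ X)\,q\,J\,d\sigma=\int_{\Omega_t}h\,dy .
\end{equation}
At $t=0$ the derivative of the right side is $\int_{\Sn}\zeta h\,d\sigma$. Differentiating the left side with the help of \eqref{J}, we find
\[
n\int_{\Sn}h\,\partial_tq(\cdot,0)\,d\sigma=\int_{\Sn}(\zeta h-\zeta\,\partial_rh)\,d\sigma=\int_{\Sn}h\,\F\,d\sigma ,
\]
where the last equality is Green's formula for $h$ and $T\zeta$. Such functions $h$ are dense in $C(\Sn)$: to approximate $\varphi$, take $h(z)=T\varphi(\lambda z)$ with $\lambda\uparrow1$. Hence $n\,\partial_tq(\cdot,0)=\F$.
\end{proof}

\section{Location of the maximal gradient}

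\begin{theorem}[Li--Yao]\label{location}
Let $E$ and $\F$ be given by \eqref{EF}, and let $U\subset\Sn$ be open, possibly the whole sphere. Suppose that $\hat\sigma\in U$ is the only maximum point of $\F$ on $\overline U$, and that it is non-degenerate. Then there are $t_0>0$ and a smooth curve $\hat\varsigma:(-t_0,t_0)\to U$ with $\hat\varsigma(0)=\hat\sigma$ such that, for $0<t<t_0$, the point $\hat\varsigma(t)$ is the only maximum point of $E(\cdot,t)$ on $\overline U$, and it is non-degenerate.
\end{theorem}

\begin{proof}
By Lemma \ref{smooth}, $n^2E=1+2tG$, where
\[
G(\sigma,t)=\frac{n^2}{2}\int_0^1(\partial_tE)(\sigma,\lambda t)\,d\lambda
\]
is smooth and $G(\cdot,0)=\F$. It suffices to prove the assertion for $G$.

Choose a coordinate ball $V\subset U$ around $\hat\sigma$ on whose closure the coordinate Hessian of $\F$ is negative definite. For small $|t|$ the same is true of $G(\cdot,t)$. The implicit function theorem in $\R^{n-1}$ gives a smooth curve of critical points $\hat\varsigma(t)\in V$ of $G(\cdot,t)$, with $\hat\varsigma(0)=\hat\sigma$. By concavity, $\hat\varsigma(t)$ is the only maximum point in $V$, and it is non-degenerate. On the compact set $\overline U\setminus V$, the inequality $G(\cdot,t)<G(\hat\varsigma(t),t)$ holds at $t=0$, and hence for all small $|t|$.
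\end{proof}

The proof of the main theorem is now complete. The next remark only explains how we have worded it.

\begin{remark}
In \cite{LY} the maximum of $\F$ is assumed to be unique over $U$, without mention of the closure. Under that assumption, Theorem \ref{location} applies to every open $U'\Subset U$ containing $\hat\sigma$. The conclusion can fail on $U$ itself if $\F$ reaches the same height on $\partial U$.

To see this, let $n=2$, use the polar angle $\theta$, and let $\Lambda=\partial_rT$, which multiplies $\cos l\theta$ and $\sin l\theta$ by $l\ge0$. Write $2qJ=1+tm_1+t^2m_2+O(t^3)$. Taking $h=r^l\cos l\theta$ and $h=r^l\sin l\theta$ in \eqref{dual} gives
\[
m_1=2\zeta-\Lambda\zeta,\qquad m_2=\big(1+\tfrac32\Lambda-\tfrac12\Lambda^2\big)(\zeta^2)-\Lambda(\zeta m_1).
\]
Since $J=1+t\zeta+\frac12t^2(\zeta')^2+O(t^3)$ and $\Lambda^2=-\partial_\theta^2$, we obtain $2q=1+t\F+t^2Q+O(t^3)$ with
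\[
Q=\Lambda\big(\zeta\Lambda\zeta-\tfrac12\zeta^2\big)+\zeta\,(\Lambda\zeta+\zeta'')+\tfrac12(\zeta')^2 .
\]
For $\zeta=\cos\theta-\cos2\theta$ we have $\F=\cos2\theta$ and
\[
\zeta\Lambda\zeta-\tfrac12\zeta^2=1-\cos\theta+\tfrac14\cos2\theta-\cos3\theta+\tfrac34\cos4\theta,
\]
so $Q(0)=-\frac12$ and $Q(\pi)=\frac72$. On $U=\mathbb S^1\setminus\{\pi\}$ the only maximum point of $\F$ is $0$, and it is non-degenerate. Yet for small $t>0$, the points of $U$ close enough to $\pi$ carry a larger gradient than all points near $0$.
\end{remark}

\section{The counterexamples of Li and Yao}

We recover the two planar applications in \cite{LY}. For $\zeta=\sum_lc_l\cos l\theta$ we have
\[
\F=\sum_l(1-l)\,c_l\cos l\theta,\qquad \zeta+\zeta''=\sum_l(1-l^2)\,c_l\cos l\theta .
\]
With $\rho=1+t\zeta$, the curvature of $\partial\Omega_t$ is
\[
\kappa=\frac{\rho^2+2(\rho')^2-\rho\rho''}{(\rho^2+(\rho')^2)^{3/2}}=1-tK(\theta,t),
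\]
where $K$ is smooth and $K(\cdot,0)=\zeta+\zeta''$. In particular $\Omega_t$ is convex for small $t$. If only even $l$ occur, it is symmetric about both axes, and we restrict to $0\le\theta\le\pi/2$. We write $p=\cos2\theta$.

\begin{proposition}\label{first}
Let $\zeta=\cos4\theta-4\cos2\theta$ and let $t>0$ be small. In the first quadrant, the fail point, the point of least curvature and the boundary point nearest to the origin are unique. Their polar angles are respectively
\[
\tfrac12\arccos\tfrac13+O(t),\qquad \tfrac12\arccos\tfrac15+O(t),\qquad 0 .
\]
Hence Conjecture \ref{conj} is false.
\end{proposition}

\begin{proof}
Here $\F=3+4p-6p^2$ and $\zeta+\zeta''=15+12p-30p^2$. They have unique non-degenerate maxima at $p=1/3$ and $p=1/5$. Apply Theorem \ref{location} with $U=(0,\pi/2)$, and then its proof with $K$ in place of $G$. Finally, $\zeta=2(p-1)^2-3$ is least only at $p=1$.
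\end{proof}

\begin{proposition}
Let $\zeta=13\cos2\theta-\cos4\theta$ and let $t>0$ be small. Then $E(\cdot,t)$ is strictly increasing on $[0,\pi/2]$, but $\kappa(\cdot,t)$ is not monotone there.
\end{proposition}

\begin{proof}
By symmetry $\partial_\theta G$ vanishes at $\theta=0$ and $\theta=\pi/2$, so $\partial_\theta G/\sin2\theta$ is smooth up to these endpoints. At $t=0$ it equals $26-24p\ge2$, and hence it is positive for small $t$. On the other hand, $K(\cdot,0)=30p^2-39p-15$ takes the values $-24$, $-27$, $54$ at $\theta=0$, $\pi/6$, $\pi/2$.
\end{proof}

\begin{remark}
To refute Conjecture \ref{conj} alone, one can even avoid Section 2 by using polynomial solutions, as Saint-Venant did. Let $\zeta$ be as in Proposition \ref{first} and $H=T\zeta=r^4\cos4\theta-4r^2\cos2\theta$. Near $r=1$, the equation $r^2=1+2tH$ has a unique smooth solution $r=\rho(\theta,t)=1+t\zeta+O(t^2)$. The domain $\{r<\rho\}$ is convex and symmetric about both axes, and its torsion function is $(1-r^2+2tH)/4$. On its boundary,
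\[
4|\nabla u|^2=1+2t\,(H-r\partial_rH)+t^2|\nabla H|^2 .
\]
So the corresponding functions $G$ and $K$ are smooth and have the same values at $t=0$ as before. The three angles therefore have the same distinct limits as in Proposition \ref{first}.
\end{remark}

\section{A further question}

Lemma \ref{green} holds on every smooth bounded domain, and its iteration converges whenever
\[
\sup_{x\in\partial\Omega}\int_{\partial\Omega}|1-k(x,y)|\,\frac{dS(y)}{|x-y|^{n-2}}<|\Sn| .
\]

\begin{question}
Can the resulting series be used to locate fail points under an explicit pinching condition on the principal curvatures, with no small parameter?
\end{question}

\end{document}
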